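\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rq}{\textit{Remark : }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemme}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\DW}{DW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ph}{\widehat{\pi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}

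\title{Chromatic and Hennings invariants of Hopf algebras and the profinite fundamental group of $3$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the topological content of the chromatic spherical invariants of semisimple complex Hopf algebras, which are also the Hennings--Kauffman--Radford invariants of their doubles.
Two closed oriented $3$-manifolds have the same invariants if and only if there is an isomorphism between the profinite completions of their fundamental groups that preserves the fundamental class.
The same criterion holds for the Reshetikhin--Turaev invariants of integral modular categories.
When the first Betti number is positive, it holds for all spherical Hopf algebras over all fields.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite-dimensional Hopf algebra gives invariants of $3$-manifolds in two ways.
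Kuperberg's invariant \cite{Kup} and the chromatic spherical invariant $\K$ \cite{CGPT} are read from a Heegaard diagram.
The Hennings--Kauffman--Radford invariant $\HKR$ \cite{Hen,KR} is read from a surgery link.
After a series of comparison theorems \cite{BW,TV,CC,CGPT}, Reina \cite{Rei} proved that
$$\K_H(M):=\K_{H\text{-mod}}(M)=\HKR_{D(H)}(M)$$
for every spherical Hopf algebra $H$; see \cite{BCG} for spherical categories.
These constructions therefore give one family of invariants, and it remains to understand what this family measures.
For a group algebra, $\K_H(M)$ counts homomorphisms from $\pi_1M$ to a finite group.
No such description is known for a general Hopf algebra, even a semisimple one.

The closest earlier work is that of Funar \cite{Fun}.
He observed that Turaev--Viro invariants determine the profinite completion of the fundamental group, and he found distinct torus bundles which they do not separate.
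He suggested, with reservations, that the profinite completion might conversely determine the invariants of irreducible geometric manifolds with infinite fundamental group.
Liu \cite{Liu} showed that this fails for the $SU(2)$ invariants, on the Seifert manifolds of Hempel \cite{Hem}.
Yang \cite{Yan} obtained a positive result for surface bundles, under regularity and conjugacy separability hypotheses.

We show that for Hopf algebras the converse holds for all closed $3$-manifolds, once the orientation is taken into account.
Write $\pi_M=\pi_1M$ and let $\ph_M$ be its profinite completion.
An isomorphism $\Phi:\ph_M\to\ph_N$ has \emph{degree one} if
$$(\psi\circ\Phi)_*[M]=\psi_*[N]\in H_3(G;\Z)$$
for every continuous homomorphism $\psi$ from $\ph_N$ to a finite group $G$.

\begin{theorem}[Main Theorem]\label{th:main}
For closed connected oriented $3$-manifolds $M$ and $N$, the following are equivalent.
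\begin{enumerate}
\item $\K_H(M)=\K_H(N)$ for every semisimple spherical Hopf algebra $H$ over $\C$.
\item $M$ and $N$ have the same Reshetikhin--Turaev invariant for every modular category over $\C$ whose quantum dimensions are integers.
\item $M$ and $N$ have the same Dijkgraaf--Witten invariant for every finite group and every $3$-cocycle.
\item There is an isomorphism $\ph_M\to\ph_N$ of degree one.
\end{enumerate}
If $b_1(M)>0$, they are also equivalent to:
\begin{enumerate}
\item[5.] $\K_H(M)=\K_H(N)$ for every spherical Hopf algebra $H$ over every field.
\end{enumerate}
\end{theorem}

Thus semisimple Hopf algebras and quasi-Hopf algebras separate exactly the same $3$-manifolds as finite gauge theories.
It has been asked whether all integral fusion categories are built from finite groups \cite[Question 2]{ENO}.
Our proof uses no classification of this kind.

\begin{coro}\label{cor}
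\begin{enumerate}
\item The invariant $\K_H$ of a semisimple complex Hopf algebra, and the Reshetikhin--Turaev invariant of an integral modular category, are invariants of the oriented homotopy type.
\item A connected sum of closed hyperbolic manifolds is determined, up to orientation preserving homeomorphism, by the invariants $\K_H$ with $H$ semisimple.
\item There are two Seifert manifolds that no spherical Hopf algebra over any field distinguishes, although a spherical fusion category does.
\end{enumerate}
\end{coro}

The main difficulty is the implication $4\Rightarrow 2$, because a degree one isomorphism need not come from a homeomorphism, or even from an isomorphism of the discrete groups.
We cut the manifolds along tori, on which $\Phi$ acts by matrices in $SL_2(\Zh)$.
These matrices act on the state space of the torus by the congruence property, as in Funar's argument for torus bundles.
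The new point is that, for an integral category, they carry the vector of each piece of $M$ to the vector of the corresponding piece of $N$.
For Seifert pieces this comes from Galois symmetry \cite{CG,SZ,NS,DLN}.
The way in which we describe profinite isomorphisms of Seifert pieces by scale factors is due to Wilkes \cite{Wil17,Wil18}.
For $1\Rightarrow3$, we recover every twisted Dijkgraaf--Witten invariant by interpolation from a sequence of Hopf algebras.

For hyperbolic pieces we use the profinite rigidity theorem of the recent preprints \cite{Xu26,Hou}, recalled in Theorem \ref{th:known}(d).
It is not needed for manifolds without hyperbolic pieces.
The hypothesis $b_1(M)>0$ cannot be removed from statement 5 (see the last example).
We do not determine which rational homology spheres are separated by non-semisimple Hopf algebras.

Section \ref{sec:hopf} fixes conventions and contains the arguments on Hopf algebras.
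Section \ref{sec:prof} studies isomorphisms of degree one.
Section \ref{sec:tori} computes their effect on the vectors of the TQFT.
The Main Theorem is proved in Section \ref{sec:main}, which ends with examples.

\section{Hopf algebras and their invariants}\label{sec:hopf}

\subsection{Conventions}

Manifolds are compact and oriented, closed $3$-manifolds are connected, and $-M$ is $M$ with the opposite orientation.
A \emph{spherical} Hopf algebra is a finite-dimensional unimodular Hopf algebra with a pivot whose square is the distinguished group-like element \cite{Rei}.

Modular categories are semisimple and defined over $\C$.
For a modular category $\B$ with simple objects $X$, dimensions $d_X$ and twists $\theta_X$, put
$$\D=\Big(\sum_X d_X^2\Big)^{1/2}>0,\qquad \xi=\D^{-1}\sum_X\theta_Xd_X^2 .$$
If $M$ is obtained by surgery on an $m$-component link $L$ of signature $\operatorname{sign}(L)$ and with colored invariants $J_L$, its Reshetikhin--Turaev invariant is
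$$\tau_\B(M)=\xi^{-\operatorname{sign}(L)}\,\D^{-m}\sum_{X_1,\dots,X_m}d_{X_1}\cdots d_{X_m}\,J_L(X_1,\dots,X_m).$$
It is multiplicative under connected sums and under Deligne products $\boxtimes$ \cite{Tur}.

\begin{defi}
The category $\B$ is \emph{integral} if $d_X\in\Z$ for all $X$.
It is \emph{strongly integral} if moreover $\D\in\Z$ and $\xi=1$.
\end{defi}

A semisimple complex Hopf algebra $H$ is involutory, and its spherical pivots are the central group-like elements of square $1$.
For any of them, $D(H)\text{-mod}$ is strongly integral with $\D=\dim H$.
The Hennings invariant of a semisimple factorizable algebra is its Reshetikhin--Turaev invariant \cite{Ker97}, so Reina's theorem reads
\begin{equation}\label{eq:Ktau}
\K_H=\tau_{D(H)\text{-mod}} .
\end{equation}

For a finite group $G$ and $\omega\in H^3(G;\C^\times)$, the Dijkgraaf--Witten invariant is
$$\DW_{G,\omega}(M)=\sum_{\phi\in\Hom(\pi_M,G)}\langle\omega,\phi_*[M]\rangle .$$
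It equals $\tau_\B(M)$ when $\B$ is the center of $\mathrm{Vec}_G^\omega$ \cite{TV}.

\subsection{Dijkgraaf--Witten invariants from Hopf algebras}

In general $\mathrm{Vec}_G^\omega$ is not Morita equivalent to the category of modules over a Hopf algebra.
We get around this with the Kaloujnine--Krasner embedding into a wreath product.

\begin{propo}\label{prop:DW}
If $\K_H(M)=\K_H(N)$ for every semisimple complex Hopf algebra $H$ with pivot $1$, then $\DW_{G,\omega}(M)=\DW_{G,\omega}(N)$ for all $G$ and $\omega$.
\end{propo}

\begin{proof}
Write $G$ as a quotient of a free profinite group of finite rank.
That group has cohomological dimension at most one.
Hence there is a surjection $E\to G$ from a finite group $E$ on which $\omega$ becomes trivial.
Let $A$ be its kernel.

Let $W$ be the group of permutations of $E$ which commute with right multiplication by $A$ and induce a left translation of $E/A=G$.
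Then $W\cong A^G\rtimes G$, so the projection $W\to G$ splits.
The group $W$ contains $E$, acting simply transitively by left multiplication.
If $F\subset W$ is the stabilizer of $1\in E$, then $W=EF$ and $E\cap F=1$, and $F$ maps trivially to $G$.

For $k\geq1$, let $W_k=W\times_G\dots\times_GW$ be the $k$-fold fiber product.
Embed $E$ diagonally in $W_k$, and let $F_k$ be the preimage of $F$ under the first projection.
Again $W_k=EF_k$ and $E\cap F_k=1$.
The pullback $\omega_k$ of $\omega$ to $W_k$ is trivial on both $E$ and $F_k$.

By \cite{Ost}, the dual of $\mathrm{Vec}_{W_k}^{\omega_k}$ with respect to the module category defined by $F_k$ has a module category of rank one, defined by $E$.
This dual is therefore $H_k\text{-mod}$ for a semisimple Hopf algebra $H_k$.
With the pivot $1$, the centers of $H_k\text{-mod}$ and $\mathrm{Vec}_{W_k}^{\omega_k}$ are ribbon equivalent, since both have positive dimensions.
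By \eqref{eq:Ktau},
$$\K_{H_k}(M)=\DW_{W_k,\omega_k}(M)=\sum_{\phi\in\Hom(\pi_M,G)}w(\phi)^k\,\langle\omega,\phi_*[M]\rangle ,$$
where $w(\phi)$ is the number of lifts of $\phi$ to $W$.
We have $w(\phi)\geq1$ because $W\to G$ splits.

Choose a polynomial $\sum_{k\geq1}c_kx^k$ without constant term which equals $1$ at each of the finitely many numbers $w(\phi)$ occurring for $M$ or for $N$.
Then $\sum_kc_k\K_{H_k}$ agrees with $\DW_{G,\omega}$ on both manifolds.
\end{proof}

\subsection{Arbitrary spherical Hopf algebras}

\begin{propo}\label{prop:fields}
Assume that $b_1(M)>0$, that $b_1(N)>0$, and that statement 1 of Theorem \ref{th:main} holds. Then statement 5 holds.
\end{propo}

\begin{proof}
We may assume that the field is algebraically closed.
If $H$ is not both semisimple and cosemisimple, then $D(H)$ is factorizable and not semisimple.
The Hennings invariant of such an algebra vanishes on all manifolds with $b_1>0$ \cite{Ker98}.
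So $\K_H(M)=\K_H(N)=0$.

Let $H$ be semisimple and cosemisimple.
In characteristic zero, it is defined over a field which embeds in $\C$, and statement 1 applies.
In positive characteristic, $H$ is involutory and lifts functorially to a Hopf algebra over the Witt vectors, with semisimple generic fiber \cite{EG}.
Its pivot and its normalized integrals lift as well.
The number $\K_H(M)$ is a polynomial with integer coefficients in these structure constants \cite[Section 4]{Rei}.
So the equality for $H$ is the reduction of the equality for its lift.
\end{proof}

\section{The profinite fundamental group}\label{sec:prof}

\subsection{Isomorphisms of degree one}

The group $H_3(\ph_M;\Zh)$ is the inverse limit of the groups $H_3(G;\Z)$ over the finite quotients $G$ of $\pi_M$.
An isomorphism $\Phi$ has degree one exactly when it sends the image of $[M]$ in this group to the image of $[N]$.
By naturality of the transfer, its restrictions to corresponding finite covers then have degree one.

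Groups of $3$-manifolds are good in the sense of Serre (see \cite[Section 1]{WZ19}).
If $M$ is aspherical, it follows that $H_3(\ph_M;\Zh)=\Zh\,[M]$.
So every isomorphism between two such groups has a degree $\deg\Phi\in\Zh^\times$.

The next proposition is a variant of the standard fact that finite quotients determine the profinite completion.
Finite quotients equipped with a class in $H_3$ also appear in \cite{SW}.

\begin{propo}\label{prop:Lovasz}
If $M$ and $N$ have the same Dijkgraaf--Witten invariants, there is an isomorphism $\ph_M\to\ph_N$ of degree one.
\end{propo}

\begin{proof}
The group $H^3(G;\C^\times)$ is the character group of $H_3(G;\Z)$.
By Fourier inversion, for each $z\in H_3(G;\Z)$, the number of homomorphisms to $G$ sending the fundamental class to $z$ is the same for $M$ and $N$.
Sorting homomorphisms by their image, an induction on $|G|$ gives the same statement for surjective homomorphisms.

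Let $G_n(M)$ be the quotient of $\pi_M$ by the intersection of its subgroups of index at most $n$.
We obtain a surjection $\pi_N\to G_n(M)$ sending $[N]$ to the image of $[M]$, and it factors through $G_n(N)$.
By symmetry, $G_n(M)$ and $G_n(N)$ have the same order.
So the finite set of isomorphisms $G_n(M)\to G_n(N)$ which match the fundamental classes is non-empty.
These sets form an inverse system, and any element of their limit is the required isomorphism.
\end{proof}

\subsection{Results on profinite completions}

We use the JSJ decomposition in the form of \cite{WZ19}, so that a geometric manifold is not cut.
In a non-geometric irreducible manifold, each piece is hyperbolic, or Seifert with hyperbolic base orbifold, or the twisted interval bundle $Y$ over the Klein bottle.
For a torus $T$ we have $\ph_T=H_1(T;\Zh)$.
An isomorphism $\ph_T\to\ph_{T'}$ between oriented tori has a determinant in $\Zh^\times$.

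\begin{theorem}\label{th:known}
Let $M,N$ be closed and let $\Phi:\ph_M\to\ph_N$ be an isomorphism.
\begin{enumerate}
\item[(a)] \cite[Theorem A]{WZ19} The manifolds have the same number of summands $S^1\times S^2$. Their other prime summands can be indexed so that $\Phi(\ph_{M_i})$ is conjugate to $\ph_{N_i}$ for all $i$.
\item[(b)] \cite[Theorem 8.4]{WZ17}, \cite{Wil17} If $M$ is aspherical and geometric, then $N$ has the same geometry. If this geometry is Nil, then $N$ is homeomorphic to $M$.
\item[(c)] \cite[Theorem 4.3]{WZ19}, \cite{Xu25} If $M$ is irreducible and not geometric, there is a $\Phi$-equivariant isomorphism between the profinite Bass--Serre trees of the JSJ decompositions. It gives bijections $P\mapsto P'$ on pieces, preserving their type, and $T\mapsto T'$ on tori. It also gives isomorphisms $\Phi_P:\ph_P\to\ph_{P'}$ and $\Phi_T:\ph_T\to\ph_{T'}$, and on each boundary torus $T$ of $P$ the map $\Phi_P$ is $\Phi_T$ followed by a conjugation.
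\end{enumerate}
The following statements concern manifolds with empty or toral boundary.
\begin{enumerate}
\item[(d)] \cite{Xu26}, \cite[Theorem 2.9]{Hou} If $P,P'$ are hyperbolic of finite volume, every isomorphism $\ph_P\to\ph_{P'}$ is, up to conjugation, induced by a homeomorphism.
\item[(e)] \cite[Lemma 4.5]{WZ17} If $P$ is hyperbolic, the closures of its cusp subgroups form a malnormal family in $\ph_P$.
\item[(f)] \cite{Wil17}, \cite[Theorem 5.1]{BCR} Let $P$ be Seifert with hyperbolic base orbifold, of orbifold group $Q$. The fiber generates the largest normal procyclic subgroup of $\ph_P$, which is isomorphic to $\Zh$ and has quotient $\widehat Q$. If the base is orientable, the groups of the cone points represent, without repetition, the conjugacy classes of non-trivial maximal finite subgroups of $\widehat Q$.
\end{enumerate}
\end{theorem}

\begin{lemme}\label{lem:det}
Let $M,N$ be closed, aspherical and cut along incompressible tori.
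Assume that $\Phi$ has degree one and that there is a $\Phi$-equivariant isomorphism of profinite Bass--Serre trees, as in (c).
Orient $T$ as boundary of an adjacent piece, and $T'$ as boundary of the corresponding piece on the corresponding side.
Then $\det\Phi_T=1$.
\end{lemme}

\begin{proof}
A profinite tree with edge set $\mathcal E$ and vertex set $\mathcal V$ gives an exact sequence
$$0\to\Zh[[\mathcal E]]\to\Zh[[\mathcal V]]\to\Zh\to0 .$$
By Shapiro's lemma, its connecting map is a map $H_3(\ph_M;\Zh)\to\bigoplus_TH_2(\ph_T;\Zh)$.
Comparing with the discrete tree, for which it is the Mayer--Vietoris boundary, we see that it sends $[M]$ to $\sum_T[T]$.
The isomorphism of trees identifies the exact sequences of $M$ and $N$.
Hence $\sum_T(\det\Phi_T)[T']=\sum_T[T']$.
\end{proof}

\subsection{Seifert pieces}

Let $B$ be a compact connected surface with non-empty boundary.
We denote by $P(B)$ the circle bundle over $B$ with oriented total space, equipped with a section.
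An orientation of a boundary circle $c$ gives a positive basis $(h,s_c)$ of the homology of the torus over $c$, where $s_c$ is the section and $h$ is the fiber.
Reversing $c$ changes the sign of both vectors.

If $B$ is orientable, we orient its boundary by an orientation of $B$.
If it is not, we allow any orientations of the boundary circles.
Any two choices then differ by a homeomorphism of $B$, which lifts to an orientation preserving homeomorphism of $P(B)$ respecting the section.

Every Seifert manifold is obtained from some $P(B)$ by gluing solid tori with meridians $p_is_i+q_ih$, $p_i\geq1$, along a set $I$ of boundary tori.
We denote by $J$ the set of the remaining boundary tori.

\begin{lemme}\label{lem:Seifert}
Let $P,P'$ be Seifert with hyperbolic base orbifolds, and let $\Phi:\ph_P\to\ph_{P'}$ be an isomorphism.
Assume either that $P,P'$ are closed and $\Phi$ has degree one, or that $\Phi$ matches the non-empty boundaries as in Theorem \ref{th:known}(c), with $\det\Phi_T=1$ for every $T$.

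Then $P$ and $P'$ are obtained from the same $P(B)$, with meridians $p_is_i+q_ih$ and $p_is_i+q_i'h$ respectively, in such a way that the following holds.
There are $\lambda\in\Zh^\times$ and $n_c\in\Zh$, for $c\in I\sqcup J$, with $\sum_cn_c=0$, such that the maps
\begin{equation}\label{eq:fc}
f_c(h)=\lambda h,\qquad f_c(s_c)=\lambda^{-1}s_c+n_ch
\end{equation}
satisfy $f_j=\Phi_{T_j}$ for $j\in J$, and $f_i(p_is_i+q_ih)=\lambda^{-1}(p_is_i+q'_ih)$ for $i\in I$.
\end{lemme}

\begin{proof}
Primes will denote objects of $P'$.
With $\mu=\lambda^{-1}$, the condition on $f_i$ reads
\begin{equation}\label{eq:ni}
p_in_i=\mu q_i'-\lambda q_i .
\end{equation}
We take for $I$ the set of cone points, together with one extra index with $p_i=1$ when $P$ is closed.
By Theorem \ref{th:known}(f), $\Phi(h)=h'^\lambda$ for some $\lambda\in\Zh^\times$, and $\Phi$ induces $\overline\Phi:\widehat Q\to\widehat{Q'}$.
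The base is orientable exactly when the fiber is central, so this property is shared by $P$ and $P'$.

Assume first that the bases are orientable.
The group $\pi_P$ is generated by the central element $h$, the $s_c$, and elements $x_l,y_l$, with the relations
$$s_i^{p_i}h^{q_i}=1,\qquad \prod_l[x_l,y_l]\prod_cs_c=1 .$$
By (f), $\overline\Phi$ matches the cone points and their orders, and $\overline\Phi(s_i)$ is conjugate to $s_i'^{\mu_i}$ for some unit $\mu_i$ modulo $p_i$.
The genera agree, by comparing the ranks of the abelianizations of $\widehat Q$ and $\widehat{Q'}$.

\emph{Non-empty boundary.}
Since $\det\Phi_{T_j}=1$, the map $\Phi_{T_j}$ has the form \eqref{eq:fc} for some $n_j$.
In the abelianization of $\widehat{Q'}$, the image of the relation $\sum_cs_c=0$ is $\sum_i\mu_is_i'+\mu\sum_js_j'=0$.
Thus $\sum_i(\mu_i-\mu)s_i'=0$.
As $J\neq\emptyset$, the $s_i'$ span a direct sum $\bigoplus_i\Z/p_i$ in this abelianization, and so $\mu_i\equiv\mu\pmod{p_i}$.

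Consequently $\Phi(s_i)$ is conjugate to $s_i'^{\mu}h'^{n_i}$ for some $n_i\in\Zh$.
Raising this to the power $p_i$ gives \eqref{eq:ni}.
Applying $\Phi$ to the relation $\sum_cs_c=0$ in $H_1(P;\Zh)$ gives $(\sum_cn_c)h'=0$.
The fiber has infinite order in $H_1(P';\Z)$ because $\partial P'\neq\emptyset$.
Hence $\sum_cn_c=0$.

\emph{Empty boundary.}
Let $\mu\in\Zh^\times$ be the factor by which $\overline\Phi$ acts on the second homology of corresponding surface subgroups of finite index.
The finite cover of $P$ over such a surface is a circle bundle, and its third homology is the tensor product of $H_2$ of the base with $H_1$ of the fiber.
So $\lambda\mu=\deg\Phi=1$.

A class $x\in H^2(Q;\Z)$ is determined by its restrictions $r_i(x)\in\Z/p_i$ to the cone groups and by its Euler number $e(x)\in\Q$.
The latter is the value of $x$ on a surface subgroup divided by the index.
With suitable signs, the only constraint on these numbers is
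$$e(x)\equiv\sum_ir_i(x)/p_i\pmod\Z ,$$
and the class $x_P$ of the central extension $\pi_P$ has $r_i=q_i$ and $e=\sum_iq_i/p_i$.
Since $Q$ is good, $H^2(\widehat Q;\Zh)=H^2(Q;\Z)\otimes\Zh$, and the same description holds there, with the congruence taken modulo $\Zh$.

The map $\overline\Phi^*$ multiplies $e$ by $\mu$ and $r_i$ by $\mu_i$.
Apply it to the class with $e=1/p_i$, $r_i=1$ and all other restrictions zero.
The constraint gives $\mu_i\equiv\mu\pmod{p_i}$.
Since $\Phi$ is an isomorphism of extensions, $\overline\Phi^*x_{P'}=\lambda x_P$.
Therefore
$$\mu q_i'\equiv\lambda q_i\pmod{p_i},\qquad \mu\sum_iq_i'/p_i=\lambda\sum_iq_i/p_i .$$
The congruences say that \eqref{eq:ni} defines $n_i\in\Zh$, and the equality says that $\sum_in_i=0$.

\emph{Non-orientable bases.}
The map $\Phi$ preserves the centralizers of the fibers, which define the double covers $\widetilde P$ and $\widetilde P'$ lying over the orientation covers of the bases.
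The bijections that $\Phi$ induces between their cone points and between their boundary tori commute with the deck involutions.
The genera of the orientation covers agree, so the bases are homeomorphic.

Choosing an orientation of a boundary circle of $B$ amounts to choosing one of its two lifts.
Make such choices for $P$ and the corresponding choices for $P'$ (the choice is arbitrary for the extra index).
On the other lift of a torus, both basis vectors change sign.
This changes neither $(p_i,q_i)$ nor the matrix of $\Phi_{T_j}$.
So the data of $\widetilde P$ and $\widetilde P'$ consist of two copies of the data of $P$ and $P'$.
The orientable case gives all the assertions, with $2\sum_cn_c=0$, and $\Zh$ is torsion-free.
\end{proof}

\section{Computation of the invariants along tori}\label{sec:tori}

In this section $\B$ is a strongly integral modular category.

\subsection{Galois symmetry}

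Since $\xi=1$, the category $\B$ defines a TQFT $Z$ on oriented cobordisms without anomaly, and $\tau_\B(M)=\D\,Z(M)$ \cite{Tur}.
Consider a torus with a positive basis $(h,s)$ of its homology.
Its state space has a basis $(v_X)$, given by the solid torus with meridian $h$ whose core is colored by $X$.
The mapping class group acts by a linear representation $\rho$ of $SL_2(\Z)$.
The standard generators act by the normalized $S$-matrix $\sS$ and by the diagonal matrix of twists $\sT$, which represents $h\mapsto h$, $s\mapsto s+h$.
We have $\sS_{X\un}=d_X/\D\in\Q$.

For $a\in\Zh^\times$, let $\sigma_a$ be the automorphism of the maximal cyclotomic field which raises all roots of unity to the power $a$.

\begin{theorem}[{\cite{NS}, \cite[Theorem II]{DLN}}]\label{th:Galois}
The representation $\rho$ has cyclotomic entries and factors through $SL_2(\Z/n)$ for some $n$. It therefore extends to $SL_2(\Zh)$.
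For every $a\in\Zh^\times$, the matrix $\sG_a=\rho(\diag(a,a^{-1}))$ is a signed permutation matrix, and
$$\sigma_a(\sS)=\sG_a\sS,\qquad \sigma_a(\sT)=\sT^a .$$
\end{theorem}

Let $f:\ph_T\to\ph_{T'}$ have determinant one.
It is congruent modulo $n$ to the map induced by an orientation preserving homeomorphism $T\to T'$.
We let $Z(f):Z(T)\to Z(T')$ be the map induced by this homeomorphism, which does not depend on its choice.

\begin{defi}
Let $P,P'$ be $3$-manifolds with toral boundary, with a bijection $T\mapsto T'$ between their boundary components.
A family of isomorphisms $f_T:\ph_T\to\ph_{T'}$ of determinant one \emph{transports} $P$ to $P'$ if
$$\Big(\bigotimes_TZ(f_T)\Big)Z(P)=Z(P').$$
\end{defi}

A family induced by an orientation preserving homeomorphism $P\to P'$ transports $P$ to $P'$.
The maps $Z(f)$ preserve the pairing $Z(T)\otimes Z(-T)\to\C$, since they come from homeomorphisms.
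So the gluing axiom gives the following statement.

\begin{lemme}\label{lem:glue}
Let $P$ and $P'$ be cut along corresponding tori into corresponding pieces.
Suppose given one map $f_T$ for each cutting torus and each boundary torus, such that each piece of $P$ is transported to the corresponding piece of $P'$.
Then the maps on $\partial P$ transport $P$ to $P'$.
If the manifolds are closed, $Z(P)=Z(P')$.
\end{lemme}

\subsection{The vectors of the Seifert pieces}

The manifold $Y$ has fundamental group $\langle y,z\mid yzy^{-1}=z^{-1}\rangle$, and its boundary has basis $(y^2,z)$.
It fibers over the disc, with fiber $y^2$, invariants $(2,1),(2,-1)$ and boundary section $z^{\pm1}$.
It is also $P(B)$ for the M\"obius band $B$, with fiber $z$ and boundary section $y^{\pm2}$.

\begin{propo}\label{prop:blocks}
\begin{enumerate}
\item A map of determinant one between the boundaries of two solid tori transports the first to the second, provided that it sends meridian to a multiple of meridian.
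\item Every map $\diag(\lambda,\lambda^{-1})$ in the basis $(y^2,z)$ transports $Y$ to itself.
\item If $\sum_cn_c=0$, the family \eqref{eq:fc} transports $P(B)$ to itself.
\end{enumerate}
\end{propo}

\begin{proof}
The column $\sS v_\un$ is rational, so Theorem \ref{th:Galois} gives
\begin{equation}\label{eq:fixed}
\sG_a\sS v_\un=\sigma_a(\sS v_\un)=\sS v_\un\qquad\text{for all }a\in\Zh^\times.
\end{equation}
Since $\sS^{-1}\sG_a\sS=\sG_{a^{-1}}$, the vector $v_\un$ is fixed by all $\sG_a$.
It is also fixed by $\sT$, hence by all upper triangular matrices of $SL_2(\Zh)$.
This proves 1, after identifying the two solid tori by a homeomorphism.

Next we prove 3 for an orientable surface $B$ with $b$ boundary circles.
In the bases $(h,s_c)$, the Verlinde formula reads
$$Z(B\times S^1)=\sum_X\sS_{X\un}^{\,\chi(B)}\;v_X^{\otimes b}.$$
Write $\sG_\lambda v_X=\epsilon_Xv_{\widehat X}$ with $\epsilon_X=\pm1$.
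By \eqref{eq:fixed}, $\sS_{\widehat X\un}=\epsilon_X\sS_{X\un}$.
Since $\chi(B)\equiv b\pmod2$, the map $\sG_\lambda^{\otimes b}$ sends the term of index $X$ to the term of index $\widehat X$.
So it fixes the vector.
Now $Z(f_c)=\sT^{\lambda n_c}\sG_\lambda$, and $\bigotimes_c\sT^{\lambda n_c}$ multiplies $v_X^{\otimes b}$ by $\theta_X^{\lambda\sum n_c}=1$.
This proves 3 in the orientable case.

For 2, use the fibration of $Y$ over the disc, which presents $Y$ as $P(B)$ with two solid tori attached, where $B$ is a pair of pants.
Take $n_1=-n_2=(\lambda^{-1}-\lambda)/2$ on the two filled tori, and $n_3=0$ on $\partial Y$.
These numbers lie in $\Zh$ because units of $\Zh$ are odd.
They satisfy \eqref{eq:ni} with $q'_i=q_i=\pm1$ and $p_i=2$, so each $f_i$ sends the meridian to a multiple of itself.
Statement 2 follows from the two previous paragraphs and Lemma \ref{lem:glue}.

Finally, a non-orientable surface $B$ is the union of an orientable surface $B_0$ and some M\"obius bands.
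We may assume that $\partial B$ is oriented by an orientation of $B_0$.
Then $P(B)$ is the union of $P(B_0)$ and copies of $Y$.
On each new torus, take the map \eqref{eq:fc} with $n_c=0$, which is diagonal in the basis $(y^2,z)$.
We conclude with 2, the orientable case and Lemma \ref{lem:glue}.
\end{proof}

\begin{coro}\label{cor:Seifert}
Under the hypotheses of Lemma \ref{lem:Seifert}, the family $(\Phi_T)$ transports $P$ to $P'$.
If $P$ and $P'$ are closed, $Z(P)=Z(P')$.
\end{coro}

\begin{proof}
The maps $f_c$ of that lemma transport $P(B)$ to itself and each solid torus of $P$ to the corresponding solid torus of $P'$.
Apply Lemma \ref{lem:glue}.
\end{proof}

\begin{lemme}\label{lem:trace}
Let $A,A'\in SL_2(\Z)$, $f\in GL_2(\Zh)$ and $\mu\in\Zh^\times$ satisfy $fAf^{-1}=A'^\mu$ and $\mu\det f=1$.
Then $\tr\rho(A)=\tr\rho(A')$.
\end{lemme}

\begin{proof}
Put $\delta_a=\diag(a,1)$.
Theorem \ref{th:Galois} says that $\sigma_a(\rho(x))=\rho(\delta_ax\delta_a^{-1})$ for the two standard generators $x$, hence for all $x\in SL_2(\Zh)$.
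Thus conjugating $x$ by a matrix of determinant $a$ applies $\sigma_a$ to $\tr\rho(x)$.
Taking the scalar matrix $a$, we see that $\sigma_a^2$ fixes all these traces.

On the other hand, $\tr\rho(A'^\mu)=\sigma_\mu\tr\rho(A')$ because $\rho(A')$ has finite order.
So $\sigma_\mu\tr\rho(A')=\sigma_\mu^{-1}\tr\rho(A)$, and therefore $\tr\rho(A)=\sigma_\mu^2\tr\rho(A')=\tr\rho(A')$.
\end{proof}

\section{Relation between invariants}\label{sec:main}

\begin{theorem}\label{th:strong}
Let $\Phi:\ph_M\to\ph_N$ be an isomorphism of degree one.
Then $\tau_\B(M)=\tau_\B(N)$ for every strongly integral modular category $\B$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to irreducible manifolds.}
By Theorem \ref{th:known}(a), $\Phi$ induces isomorphisms $\Phi_i:\ph_{M_i}\to\ph_{N_i}$ between the irreducible summands.
Extend a homomorphism $\psi_i$ from $\ph_{N_i}$ to a finite group to a homomorphism $\psi$ on $\ph_N$ which is trivial on the other free factors.
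The image of the fundamental class of a connected sum is the sum of the images of those of the summands, and $S^1\times S^2$ contributes zero.
Conjugation acts trivially on homology.
Hence $\psi_*[N]=\psi_{i*}[N_i]$ and $(\psi\Phi)_*[M]=(\psi_i\Phi_i)_*[M_i]$.
So each $\Phi_i$ has degree one.

As $\tau_\B$ is multiplicative, we may assume that $M$ and $N$ are irreducible.
We go through the cases given by geometrization, for which we refer to \cite{AFW,Sco}.
By Theorem \ref{th:known}(b), $M$ and $N$ always belong to the same case.

\emph{Step 2: lens spaces.}
Let $M=L(p,q)$ and $N=L(p,q')$.
An isomorphism of degree one preserves the linking form, so $q'\equiv\lambda^2q\pmod p$ for some $\lambda\in\Zh^\times$.
The manifolds are unions of a solid torus of meridian $h$ and a solid torus of meridian $ps+qh$, respectively $ps+q'h$.
The map \eqref{eq:fc} with $n=(\lambda^{-1}q'-\lambda q)/p$ respects both meridians up to multiples.
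Proposition \ref{prop:blocks}(1) and Lemma \ref{lem:glue} give $Z(M)=Z(N)$.

\emph{Step 3: non-cyclic finite groups.}
Here $N$ is homeomorphic to $M$ \cite[Theorem 2.1.2]{AFW}.
It suffices to show that no isomorphism $\Phi$ from $\pi_M$ to $\pi_{-M}$ has degree one.
By the classification of spherical manifolds, a Sylow $2$-subgroup $\Gamma$ of $\pi_M$ has order at least $4$ and is cyclic or generalized quaternion.
After a conjugation, $\Phi$ preserves $\Gamma$.

The covers of $M$ defined by the cyclic subgroups of order $4$ of $\Gamma$ are all the same oriented lens space $L(4,\pm1)$.
Indeed, if $\Gamma$ is cyclic there is only one such subgroup.
Otherwise $\Gamma$ is conjugate in $O(4)$ to a subgroup of $SU(2)$, and all these subgroups are conjugate in $SU(2)$.
So $\Phi$ would restrict to an isomorphism of degree one between the groups of $L(4,1)$ and $L(4,-1)$.
This is impossible, since $-1$ is not a square modulo $4$.

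\emph{Step 4: Sol or flat manifolds with $b_1=1$.}
Both manifolds are torus bundles, with monodromies $A$ and $A'$.
The closure of the fiber group is the kernel of the map to the torsion-free abelianization $\Zh$, so it is preserved by $\Phi$.
Let $f\in GL_2(\Zh)$ and $\mu\in\Zh^\times$ be the maps induced on the fiber and on the base.
Then $fAf^{-1}=A'^\mu$.
The third homology is the tensor product of $H_1$ of the base with $H_2$ of the fiber, so $\mu\det f=\deg\Phi=1$.
Since $Z(M)=\tr\rho(A)$ and $Z(N)=\tr\rho(A')$, Lemma \ref{lem:trace} applies.

\emph{Step 5: other flat manifolds and Nil manifolds.}
The remaining orientable flat manifolds are the $3$-torus and the Hantzsche--Wendt manifold.
They are distinguished by $b_1$, and each has an orientation reversing homeomorphism.
So $N$ is homeomorphic to $M$ as an oriented manifold.

For Nil geometry, $N$ is homeomorphic to $M$ by Theorem \ref{th:known}(b), and it suffices to show that no automorphism of $\ph_M$ has degree $-1$.
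An automorphism preserves a characteristic open subgroup coming from a circle bundle over a torus with non-zero Euler number.
If it acts on the base torus with determinant $a$, it acts on the commutator subgroup, and hence on the fiber, by $a$.
Its degree is then $a^2$, which is not $-1$ modulo $4$.

\emph{Step 6: Seifert manifolds with hyperbolic base.}
This is Corollary \ref{cor:Seifert}.

\emph{Step 7: hyperbolic manifolds.}
By Theorem \ref{th:known}(d), $\Phi$ is induced by a homeomorphism up to conjugation.
It preserves the orientation because $\deg\Phi=1$.

\emph{Step 8: non-geometric manifolds.}
Theorem \ref{th:known}(c) and Lemma \ref{lem:det} give maps $\Phi_T$ of determinant one on the JSJ tori.
By Lemma \ref{lem:glue}, it suffices to show that they transport each piece $P$ to $P'$.
For a Seifert piece with hyperbolic base, this is Corollary \ref{cor:Seifert}.

Let $P$ be hyperbolic.
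By Theorem \ref{th:known}(d), $\Phi_P$ is induced, up to conjugation, by a homeomorphism $\varphi:P\to P'$.
For a boundary torus $T$, the closures of the cusp groups of $T'$ and $\varphi(T)$ are conjugate, so $\varphi(T)=T'$ by (e).
The maps $\varphi_*$ and $\Phi_T$ from $\ph_T$ to $\ph_{T'}$ differ by conjugation by an element normalizing $\ph_{T'}$.
By (e) again, this element lies in the abelian group $\ph_{T'}$, so $\varphi_*=\Phi_T$.
Since $\det\Phi_T=1$, the homeomorphism $\varphi$ preserves the orientation, and the family transports $P$ to $P'$.

Let $P$ and $P'$ be copies of $Y$.
As $Y$ has an orientation reversing homeomorphism, we may identify both with $Y$ as oriented manifolds.
The quotient $\ph_Y/\ph_{\partial Y}=\Z/2$ acts on $\ph_{\partial Y}$ by $\diag(1,-1)$ in the basis $(y^2,z)$, and $\Phi_T$ commutes with this action.
So $\Phi_T$ is diagonal, and Proposition \ref{prop:blocks}(2) applies.

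\emph{Step 9: Sol manifolds with $b_1=0$.}
Here $M=Y_1\cup_TY_2$ and $N=Y_1'\cup_{T'}Y_2'$ are unions of two copies of $Y$.
The quotient $\pi_M/\pi_T$ is an infinite dihedral group, generated by the images $r_1,r_2$ of the groups of $Y_1,Y_2$.
The element $t=r_1r_2$ acts on $\pi_T$ by a hyperbolic matrix $A\in SL_2(\Z)$.

A homomorphism from a finite index subgroup of $\pi_M$ to $\Z$ vanishes on its intersection with $\pi_T$.
So the preimage of $\langle t\rangle$ is the only subgroup of index two with $b_1>0$.
As in Step 4, it follows that $\Phi(\ph_T)=\ph_{T'}$.
The induced map $\overline\Phi$ on the quotients sends $t$ to $t'^\mu$ for some $\mu\in\Zh^\times$, and $A$ is conjugate to $A'^\mu$ in $GL_2(\Zh)$.

We claim that $\mu=\pm1$.
The closed subgroups generated by $A^k$ and $A'^k$ are conjugate, so their groups of coinvariants in $\Zh^2$ have the same order.
This gives $|2-\tr A^k|=|2-\tr A'^k|$, and the cases $k=1,2$ imply $\tr A=\tr A'$.
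Hence $\tr A'^\mu=\tr A'$.

Let $\alpha$ be an eigenvalue of $A'$.
Modulo any prime ideal of $\Q(\alpha)$ we have $\alpha^\mu+\alpha^{-\mu}=\alpha+\alpha^{-1}$, that is, $\alpha^\mu=\alpha^{\pm1}$.
By the primitive divisor theorem \cite{Sch}, every large integer $k$ is the order of $\alpha$ modulo some prime ideal.
So $\mu\equiv\pm1\pmod k$ for all large $k$, and the claim follows by taking factorials.

We have $\overline\Phi(r_1)=t'^xr_1'$ for some $x\in\Zh$.
Conjugation by $t'^u$ changes $x$ by $2u$, so we may assume that $x\in\{0,1\}$.
Then $\overline\Phi$ is an isomorphism between the discrete dihedral groups.
After another conjugation, and possibly an exchange of $Y_1'$ and $Y_2'$, we get $\overline\Phi(r_i)=r_i'$ for $i=1,2$.

Thus $\Phi$ maps the closures of the groups of $Y_1,Y_2,T$ onto those of $Y_1',Y_2',T'$.
It induces an equivariant isomorphism of the profinite Bass--Serre trees, so Lemma \ref{lem:det} gives $\det\Phi_T=1$.
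The last paragraph of Step 8 applies to both pieces, and $Z(M)=Z(N)$ by Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication $2\Rightarrow1$ follows from \eqref{eq:Ktau}.
The implications $1\Rightarrow3$ and $3\Rightarrow4$ are Propositions \ref{prop:DW} and \ref{prop:Lovasz}.

Assume 4, and let $\B$ be integral.
We reduce to the strongly integral case by multiplying by pointed categories.
The groups $H_1(M;\Z)$ and $H_1(N;\Z)$ are isomorphic.
Let $b$ be their rank and $e$ the order of their torsion.

For $n$ even, let $\mathcal P_n$ be the pointed modular category on $\Z/n$ with dimensions $1$ and twists $\exp(\pi ix^2/n)$.
It has $\D=\sqrt n$ and $\xi=\exp(\pi i/4)$.
A linking matrix of $M$ is congruent over $\Z$ to $L_0\oplus0_b$, with $|\det L_0|=e$.
If $L_0$ has size $m$, the reciprocity formula for Gauss sums gives
$$\tau_{\mathcal P_n}(M)=n^{b/2}e^{-1/2}\sum_{u\in\Z^m/L_0\Z^m}\exp(-\pi i\,n\;{}^tuL_0^{-1}u).$$
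When $2e$ divides $n$, every term equals $1$.
So $\tau_{\mathcal P_n}(M)=\tau_{\mathcal P_n}(N)=(n^be)^{1/2}\neq0$.

Since $\B$ is integral, its number $\xi$ is an eighth root of unity \cite[Proposition 6.7]{DLN}.
Put $n=4e^2$ and choose $j\geq0$ with $\xi\exp((j+1)\pi i/4)=1$.
The category
$$\B\boxtimes\mathcal P_{n\D^2}\boxtimes\mathcal P_n^{\boxtimes j}$$
is strongly integral, so its invariants of $M$ and $N$ agree by Theorem \ref{th:strong}.
Dividing by the equal non-zero contributions of the pointed factors, we get $\tau_\B(M)=\tau_\B(N)$.
This proves $4\Rightarrow2$.

Finally, 5 implies 1.
If $b_1(M)>0$ and statements 1--4 hold, then $b_1(N)=b_1(M)$, and Proposition \ref{prop:fields} gives 5.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An orientation preserving homotopy equivalence induces an isomorphism of degree one, which proves 1.
Statement 2 follows from the implication $1\Rightarrow4$ and Steps 1 and 7 above.
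Statement 3 is the first example below.
\end{proof}

\textit{Example : }
Let $M_q$ be the Seifert manifold over the torus with invariants $(7,q),(7,-q)$.
Choose $\lambda\in\Zh^\times$ with $\lambda\equiv3\pmod7$.
Then $n_1=-n_2=(2\lambda^{-1}-\lambda)/7$ lie in $\Zh$ and satisfy \eqref{eq:ni} for the pair $M_1,M_2$.
By Proposition \ref{prop:blocks} and Lemma \ref{lem:glue}, these two manifolds satisfy statement 1 of the Main Theorem.
Since $b_1(M_q)=3$, we obtain
$$\K_H(M_1)=\K_H(M_2)$$
for every spherical Hopf algebra $H$ over every field.

On the other hand, Liu's computation \cite{Liu} shows that the $SU(2)$ Turaev--Viro invariant of $M_q$ at $r=7$ is a non-zero constant times $\sin(\pi q^*/7)^{-4}$, where $qq^*\equiv1\pmod7$.
It takes different values for $q=1$ and $q=2$.
For a spherical fusion category, the chromatic invariant is the Turaev--Viro invariant up to normalization \cite{CGPT}.
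So the extension of $\K$ from Hopf algebras to spherical categories makes it strictly stronger, and integrality cannot be dropped from statement 2.

\vspace{5pt}
\textit{Example : }
The lens spaces $L(7,1)$ and $L(7,2)$ have the same oriented homotopy type, so no semisimple complex Hopf algebra separates them.
Let $H$ be the small quantum group of $\mathfrak{sl}_2$ at a seventh root of unity.
It is factorizable, so $\K_H(M)$ is the product of its Hennings invariants of $M$ and $-M$.
By \cite{CKS}, the Hennings invariant of a rational homology sphere is $|H_1(M;\Z)|$ times its $SO(3)$ invariant.
The latter vanishes on $L(7,2)$ and does not vanish on $L(7,1)$.
Hence statement 5 is strictly stronger than statements 1--4 when $b_1=0$.

\end{document}
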